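\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}
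\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Shallow-water waves on sloping shores:\\ an intrinsic bulk-edge anomaly and\\ the continuous spectrum of the tides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the rotating shallow-water model, bulk-edge correspondence is known to fail for certain odd-viscous boundary conditions and for discontinuous Coriolis parameters. We show that it fails at an ordinary beach, where the depth vanishes linearly and there is no boundary condition to choose. Along a coast of arbitrary shape, the edge index at a frequency $\omega$ in the gap is $1+\#\{n\ge1:(2n+1)\omega<f\}$, with $f>0$ the Coriolis parameter at the shore. In a closed ocean this count varies with latitude, and we prove that exactly one scattering channel ends wherever it drops. We thereby determine the essential spectrum of Laplace's tidal operator and, up to unitary equivalence, its absolutely continuous part. The normal modes of an ocean with beaches are incomplete unless every shore is a circle of latitude. The energy they miss concentrates on the western shores.
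\end{abstract}

\section{Introduction}

Delplace, Marston and Venaille \cite{DMV} traced the one-way propagation of equatorial waves to the topology of the rotating shallow-water model. At a coast the relation between topology and waves is more delicate. Graf, Jud and Tauber \cite{GJT}, following \cite{TDV}, regularized the model by odd viscosity. They proved that the number of edge modes changes with the boundary condition while the Chern number stays fixed, and they located the discrepancy at infinite momentum.

The role of boundary conditions is by now well understood. They were classified for the odd-viscous model in \cite{GT} and compared by $K$-theory in \cite{KS}, and Bal \cite{Bal} obtained a corrected correspondence for elliptic systems on a half-plane. The inviscid model is not elliptic. For it, Bal and Yu \cite{BY} found violations caused by jumps of the Coriolis parameter. Two questions remain. Does the anomaly belong to the equations used in oceanography, which have neither odd viscosity nor such jumps? And does it have any effect in a closed ocean, as opposed to a half-plane?

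We answer both in the affirmative. Our starting point is that the depth of a real sea tends to zero at the shore. Then no boundary condition is needed, and the model has a single self-adjoint realization. We compute its edge index along a coast of arbitrary shape (Thm.~\ref{thm:edge}). It is the sum of a bulk term, equal to one, and a term determined by the Coriolis parameter $f$ at the point of the shore where the current is measured. The latter depends on the frequency and is unbounded within a single bulk gap.

On a rotating sphere the shore term varies along the coast, so edge waves must end somewhere. This affects the classical theory of tides, to which Poincar\'e applied Fredholm's method \cite{Poi} and in which solutions are customarily expanded in modes \cite{Pro,Lamb}. For every smooth closed basin we find the exact set of frequencies at which the Fredholm alternative fails. We also identify the absolutely continuous subspace with a space of functions on the western shores (Thm.~\ref{thm:main}). Its spectral multiplicity is the total drop of the shore term. Thus the anomaly at infinite momentum is precisely the obstruction to the completeness of normal modes.

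The waves behind the shore term are the continental shelf waves. For constant $f$ and straight coasts they were found by Reid \cite{Reid} and Ball \cite{Ball}, see also \cite{Hut}. The frequencies $f/(2n+1)$ can be read off these solutions, as well as from the paraboloidal basin in \cite{Lamb}. Slowly varying coasts were treated asymptotically in \cite{Gri}, and a Chern number was attached to the Kelvin wave of a straight shelf in \cite{VD}. We know of no earlier index theorem or spectral theory for a general sea with sloping shores. The closest analogue of our second theorem is the theory of internal wave attractors \cite{CS,DWZ}, from which we borrow the use of Mourre's method. There the stationary equation is hyperbolic and the ray dynamics is subject to hypotheses. Here the stationary equation for the elevation is elliptic in the interior, and no such hypothesis is needed. That an edge index forces absolutely continuous spectrum along an infinite edge is known \cite{ABJ,BW}. We obtain the exact multiplicity, in a compact domain.

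Sect.~\ref{sec:model} introduces the model and states the results. They are proved in Sect.~\ref{sec:proofs} by reducing the Hamiltonian to Toeplitz operators on the shoreline. Two appendices contain auxiliary material.

\section{The model and its edge waves}\label{sec:model}

\subsection{Shallow water of variable depth}

With gravity scaled to one, the elevation $\eta$ and the velocity $u$ of a layer of depth $h$ obey Laplace's tidal equations
\begin{equation}\label{eq:LTE}
\partial_t\eta=-\dv(hu),\qquad \partial_tu=-\nabla\eta-fu^\perp .
\end{equation}
Here $\perp$ is the rotation by $+\pi/2$, so that our sign of $f$ is opposite to that of \cite{GJT}. We fix an exponent $\alpha\in[0,2)$.

\begin{defn}
A \emph{sea} is a smooth oriented Riemannian surface $M$ with boundary $\partial M$, the \emph{shore}, together with bounded real functions $f$ and $h$. We require that $f$ is smooth, that $h$ is smooth and positive in the interior, and that near the shore
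\[
h=\kappa^2y^\alpha ,
\]
where $y$ is a boundary defining function and $\kappa>0$ is smooth. A \emph{basin} is a compact connected sea.
\end{defn}

The case $\alpha=1$ is a beach of non-zero slope, and $\alpha=0$ is a cliff. A sea need not be complete. Irregular parts of a coast, fractal ones for instance, are allowed by leaving them out of $M$.

Put $w=\sqrt h\,u$ and $\psi=(\eta,w)$. The energy is the squared norm of $\psi$ in the complex Hilbert space $\cH=L^2(M)\oplus L^2(M;TM)$, and \eqref{eq:LTE} becomes $\ii\partial_t\psi=H\psi$ with
\begin{equation}\label{eq:H}
H=H_0+f\sigma,\qquad H_0=\begin{pmatrix}0&D^*\\ D&0\end{pmatrix},\qquad D=-\ii\sqrt h\,\nabla,\qquad \sigma(\eta,w)=(0,-\ii w^\perp).
\end{equation}
The operator $D$ is closed on $\cV=\{\eta\in L^2:\sqrt h\,\nabla\eta\in L^2\}$, so $H$ is self-adjoint. The domain of $D^*$ expresses that no water crosses the coast. At a beach even this is automatic, as shown in App.~\ref{app:sob}:

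\begin{prop}\label{prop:esa}
In a basin with $\alpha\ge1$, the smooth fields compactly supported in the interior form a core for $H$.
\end{prop}

Our results are expressed through the numbers
\begin{equation}\label{eq:cn}
c_n=\sgn(n)\,\frac{\alpha}{\alpha+2|n|},\qquad n\in\mathbb Z\setminus\{0\},
\end{equation}
which for a beach are $\pm\frac13,\pm\frac15,\dots$, and through the counting function
\begin{equation}\label{eq:N}
N(f,\omega)=\sgn(f)\,\#\{n\ge1:c_n|f|>\omega\},\qquad \omega>0 .
\end{equation}

\subsection{The bulk and the edge index}

The bulk is the Euclidean plane with $h=1$ and $f=f_\infty>0$. Its bands are $0$ and $\pm(|k|^2+f_\infty^2)^{1/2}$, so $(0,f_\infty)$ is a gap. Up to orientation, the Berry curvature of the upper band integrates to $1$, which odd viscosity turns into the Chern number $2$ \cite{GJT}. Whichever value is preferred, bulk-edge correspondence predicts one and the same edge index throughout the gap.

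We measure the edge current across a line joining the shore to the open ocean.

\begin{defn}
A \emph{section} of a sea is an oriented chart that identifies an open subset of $M$ with
\[
\cU=\{y\ge0,\ |x|<\epsilon\}\cup\{y>Y,\ |x|<\epsilon y\},\qquad 0<\epsilon<1\le Y,
\]
and has two properties. For $y>Y$ the metric, $h$ and $f$ are those of the bulk. The line $x=0$ divides $M$ into a left part, containing $\cU\cap\{x<0\}$, and a right part, containing $\cU\cap\{x>0\}$. We write $f_0$ for the value of $f$ at the shore point $(0,0)$.
\end{defn}

Nothing further is assumed outside $\cU$. Let $\omega\in(0,f_\infty)$ differ from all $c_nf_0$. Choose an open interval $\Delta\ni\omega$ with $\overline\Delta\subset(0,f_\infty)$, and $0<\delta<\epsilon$, such that $c_nf(x,0)\notin\overline\Delta$ for all $n$ and $|x|\le\delta$. Let $g$ be a real function going from $0$ to $1$, with $g'\in C_c^\infty(\Delta)$. Let $p(x)$ increase from $0$ to $1$, with $p'\in C_c^\infty(-\delta,\delta)$, and extend it to the left and right parts of $M$ by $0$ and $1$. The \emph{edge index} is the usual normalized current \cite{KRS,EG},
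\begin{equation}\label{eq:I}
\cI=2\pi\Tr\big(g'(H)\,\ii[H,p]\big).
\end{equation}

\begin{thm}\label{thm:edge}
For every sea with a section, the operator in \eqref{eq:I} is trace class and
\begin{equation}\label{eq:edge}
\cI=1+N(f_0,\omega).
\end{equation}
\end{thm}

At a cliff the index is $1$, the contribution of the Kelvin wave. At a beach with constant $f$ it takes the following values:
\begin{center}
\begin{tikzpicture}
\draw[-latex] (0,0)--(11.3,0) node[below]{$\omega$};
\foreach \x/\l in {0/{$0$},1.5/{$\frac f7$},2.1/{$\frac f5$},3.5/{$\frac f3$},10.5/{$f$}}
 \draw (\x,0.15)--(\x,-0.15) node[below]{\l};
\node at (-0.6,0.45){$\cI=$};
\node at (0.8,0.45){$\cdots$};
\node at (1.8,0.45){$3$};
\node at (2.8,0.45){$2$};
\node at (7,0.45){$1$};
\end{tikzpicture}
\end{center}
No invariant of the bulk bands can reproduce this diagram.

\subsection{Scattering theory in a closed basin}

Orient $\partial M$ with the water on the left, and let $f'$ be the derivative of $f$ with respect to a coordinate $s$ along it. Set
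\[
\Gamma_\pm=\{s\in\partial M:\pm f'(s)<0\},\qquad \cT=\{0\}\cup\{c_nf(s):n\ne0,\ f'(s)=0\}.
\]
On the rotating sphere, $\Gamma_+$ consists of the western shores of the ocean and $\Gamma_-$ of the eastern ones. The set of thresholds $\cT$ is closed, and has measure zero by Sard's theorem. Our main result needs no bulk gap and no genericity assumption.

\begin{thm}\label{thm:main}
Let $M$ be a basin.
\begin{itemize}
\item (Essential spectrum)
\begin{equation}\label{eq:ess}
\spec_{\rm ess}H=\{0\}\cup\bigcup_{n\ne0}c_nf(\partial M).
\end{equation}
\item (Singular spectrum) In $\R\setminus\cT$ there is no singular continuous spectrum, and the eigenvalues have finite multiplicity and no accumulation point.
\item (Asymptotic completeness) Let $\alpha>0$. There are unitary maps
\[
W_\pm:\cH_{\rm ac}\longrightarrow\bigoplus_{n\ne0}L^2(\Gamma_\pm,\dd s)
\]
such that, for all $\psi\in\cH_{\rm ac}$ and $a\in C(M)$,
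\begin{align}
(W_\pm H\psi)_n(s)&=c_nf(s)\,(W_\pm\psi)_n(s),\label{eq:W1}\\
\lim_{t\to\pm\infty}\ee^{\ii tH}a\,\ee^{-\ii tH}\psi&=W_\pm^*\,a|_{\Gamma_\pm}W_\pm\psi .\label{eq:W2}
\end{align}
\end{itemize}
\end{thm}

By \eqref{eq:W1}, the absolutely continuous multiplicity at almost every $\omega>0$ is the number of points at which $s\mapsto N(f(s),\omega)$ drops. By \eqref{eq:W2}, the energy density of $\ee^{-\ii tH}\psi$ converges weakly to the measure $\sum_n|(W_\pm\psi)_n|^2\dd s$ on $\Gamma_\pm$. If $f|_{\partial M}$ has finitely many critical values, then $\cT$ is countable and there is no singular continuous spectrum at all.

\begin{cor}\label{cor}
In a basin with $\alpha>0$, the eigenfunctions of $H$ are complete if and only if $f$ is constant on each component of the shore. With $\alpha=0$ they are always complete.
\end{cor}

\begin{proof}
If $\alpha=0$ or $f'$ vanishes identically, the spectrum is countable by \eqref{eq:ess}. Otherwise $\Gamma_+$ is open and non-empty, so $\cH_{\rm ac}\ne0$.
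\end{proof}

\begin{rem}
On the Earth $f=2\Omega\sin(\text{latitude})$. With beaches, the Fredholm alternative therefore holds for $|\omega|>2\Omega/3$, that is, for periods below a day and a half. This covers the diurnal and semidiurnal tides. If the shore is connected and meets the equator, it fails exactly for $|\omega|\le\frac13\max_{\partial M}|f|$.
\end{rem}

\begin{rem}
Damp all fields at a rate $\gamma$ and apply a force $F\ee^{-\ii\omega t}$. The stationary response dissipates the power $2\gamma\|(H-\omega-\ii\gamma)^{-1}F\|^2$. By Fatou's theorem and \eqref{eq:W1}, its limit as $\gamma\to0$ is
\[
2\pi\sum_{n,\ s\in\Gamma_+:\ c_nf(s)=\omega}\frac{|(W_+F_{\rm ac})_n(s)|^2}{|c_nf'(s)|}
\]
for almost every $\omega$. With cliffs the limit vanishes almost everywhere. Within the linear model, sloping shores thus absorb energy even in the limit of no friction.
\end{rem}

\section{Proofs}\label{sec:proofs}

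From now on $\Delta$ denotes a bounded open interval with $0\notin\overline\Delta$. A shore point is \emph{resonant} for $\Delta$ if $c_nf\in\overline\Delta$ there for some $n$. Functions in $C_c^\infty(M)$ need not vanish on the shore. The Schatten classes are denoted by $\fS_r$. The following lemma is proved in App.~\ref{app:sob}.

\begin{lem}\label{lem:emb}
There is $r=r(\alpha)\in(2,\infty)$ such that multiplication by any $\chi\in C_c^\infty(M)$, as a map $\cV\to L^2(M)$, belongs to $\fS_r$.
\end{lem}

We fix this $r$ and write $A\equiv B$ for $A-B\in\fS_r$. Let $A,B$ be self-adjoint, and let $W$ be bounded and map the domain of $B$ into that of $A$, with $AW-WB$ bounded. For $\varphi(\lambda)=\int\hat\varphi(t)\ee^{\ii t\lambda}\dd t$ in $C_c^\infty(\R)$, Duhamel's formula reads
\begin{equation}\label{eq:duh}
\varphi(A)W-W\varphi(B)=\ii\int\dd t\,\hat\varphi(t)\int_0^t\ee^{\ii(t-t')A}(AW-WB)\ee^{\ii t'B}\dd t' .
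\end{equation}
In particular,
\begin{equation}\label{eq:int}
AW\equiv WB\quad\Longrightarrow\quad\varphi(A)W\equiv W\varphi(B).
\end{equation}

\subsection{A model shore}

Let $M$ be a basin. By Lemma~\ref{lem:emb}, $D$ satisfies a Poincar\'e inequality modulo constants and has closed range. Let $G$ be the orthogonal projection onto $\ran D$ and $\Pi=1-G$ that onto $\ker D^*$. This splitting goes back to Proudman \cite{Pro}. The partial inverse $D^{-1}$, with $DD^{-1}=G$, is bounded into $\cV$. As a map into $L^2$ it is therefore in $\fS_r$.

By uniformization, each shore component has a collar with oriented coordinates $(s,y)\in(\R/2\pi\mathbb Z)\times[0,y_0)$ in which the metric is $\ee^{2\mu}(\dd s^2+\dd y^2)$. We describe $w$ by the components $(w_s,w_y)$ of the dual one-form, and put $w_\pm=(w_s\pm\ii w_y)/\sqrt2$. Then the norm of $w$ is that of $L^2(\dd s\,\dd y)$, the matrix $\sigma$ multiplies $w_\pm$ by $\pm1$, and
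\[
D=\kappa D_0,\qquad D_0=-\ii y^{\alpha/2}(\partial_s,\partial_y).
\]
We regard the collars also as part of $Z=\partial M\times[0,\infty)$. In $L^2(Z;\mathbb C^2)$, let $G_0$ project onto the closure of the set of all $D_0\eta\in L^2$ with $\eta\in L^2$ of bounded support. Put
\[
\Pi_0=1-G_0,\qquad T_0=\Pi_0\sigma\Pi_0 .
\]
Multiplication by a function supported in the collars maps fields on $M$ to fields on $Z$, and conversely.

\begin{lem}\label{lem:loc}
Modulo $\fS_r$, $\Pi$ commutes with $C^\infty(M)$ and $\Pi_0$ commutes with $C_c^\infty(Z)$. For $\chi\in C^\infty(M)$ we have $\Pi\sigma\Pi\chi\equiv\chi T_0$ if $\chi$ is supported in the collars, and $\Pi\sigma\Pi\chi\equiv0$ if $\chi$ is supported in the interior.
\end{lem}

\begin{proof}
Let $\chi$ be supported in the collars. We have $\chi D\eta=D_0(\chi\kappa\eta)-[D_0,\chi\kappa]\eta$, and the commutator is a bounded multiplication operator. Hence
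\[
\Pi_0\chi G=-\Pi_0[D_0,\chi\kappa]D^{-1}\equiv0 .
\]
Conversely, by the Poincar\'e inequality on the collars, each $w\in\ran G_0$ is there of the form $D_0\eta$, with $\eta$ linear in $w$ and of $\cV$-norm at most $C\|w\|$. The same computation with $\chi/\kappa$ gives $\Pi\chi G_0\equiv0$. Taking adjoints in the first relation, we get
\[
\Pi\chi-\chi\Pi_0=\Pi\chi G_0-G\chi\Pi_0\equiv0 ,
\]
and hence $\Pi\sigma\Pi\chi\equiv\chi T_0$. Comparing $M$ or $Z$ with itself in this way proves the first claim.

For the last claim we may take $\chi$ supported in an isothermal disc, and compare with a flat torus of depth one. On the torus, in each non-zero Fourier mode, $\Pi$ projects onto a real vector. The expectation of $\sigma$ in a real vector vanishes, so $\Pi\sigma\Pi$ has finite rank there.
\end{proof}

We diagonalize $T_0$ on each component of $Z$. Let $L_n=L_n^{(\alpha)}$ be the Laguerre polynomials, with $L_{-1}=0$. For an integer $k\ne0$, normalize the functions $y^{\alpha/2}\ee^{-|k|y}L_n(2|k|y)$, $n\ge0$, to an orthonormal basis $\ell_n$ of $L^2(\R_+)$. For $n,k\ge1$ define, in the components $(w_+,w_-)$,
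\begin{equation}\label{eq:e}
e_{n,k}=\frac{\ee^{\ii ks}}{\sqrt{2\pi(2n+\alpha)}}\big(\sqrt{n+\alpha}\;\ell_{n-1},\ \sqrt n\;\ell_n\big).
\end{equation}
For $k\le-1$, define $e_{-n,k}$ by the same formula with the two components exchanged. For $n\ne0$, let $E_n$ project onto the span of all $e_{n,k}$ with $nk>0$, on all components of $Z$. These projections are mutually orthogonal.

\begin{lem}\label{lem:model}
We have $T_0=\sum_{n\ne0}c_nE_n$. Moreover, for $\alpha>0$ and a smooth bounded function $a$ on $Z$:
\begin{enumerate}
\item[(a)] $aE_n\equiv E_na$, and $aE_n\equiv0$ if $a$ vanishes on the shore;
\item[(b)] $aE_n$ is compact only if $a$ vanishes on the shore;
\item[(c)] if $|a|=1$ on the shore, the index of $E_naE_n$ on $\ran E_n$ is $-\sgn(n)$ times the total winding number of $a|_{\partial M}$.
\end{enumerate}
\end{lem}

\begin{proof}
All of $G_0$, $\sigma$ and $E_n$ preserve the Fourier modes in $s$. In the mode $k=0$, the range of $\Pi_0$ is $\{w_y=0\}$, so $T_0=0$ there. Let $k>0$; the case $k<0$ follows by exchanging $w_+$ and $w_-$. We have
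\[
\big(D_0(\ee^{\ii ks}\eta(y))\big)_\pm=2^{-1/2}\ee^{\ii ks}y^{\alpha/2}(k\eta\pm\eta').
\]
Take $\eta_n=\ee^{-ky}(L_n-L_{n-1})(2ky)$. From $L_n'-L_{n-1}'=-L_{n-1}$ we get
\[
k\eta_n+\eta_n'=-2k\ee^{-ky}L_{n-1}(2ky),\qquad k\eta_n-\eta_n'=2k\ee^{-ky}L_n(2ky).
\]
The squared norm of $L_n$ for the weight $t^\alpha\ee^{-t}$ is $\Gamma(n+\alpha+1)/n!$. Hence $\ran G_0$ contains $(0,\ell_0)$ and $(-\sqrt n\,\ell_{n-1},\sqrt{n+\alpha}\,\ell_n)$ for $n\ge1$. Together with \eqref{eq:e} these vectors form an orthogonal basis of the mode.

We check that $e_{n,k}\perp\ran G_0$. Its scalar product with $D_0(\ee^{\ii ks}\eta)$ is proportional to
\[
\int_0^\infty y^\alpha\ee^{-ky}\big[(n+\alpha)L_{n-1}(2ky)(k\eta+\eta')+nL_n(2ky)(k\eta-\eta')\big]\dd y .
\]
Since $nL_n(0)=(n+\alpha)L_{n-1}(0)$, the coefficient of $\eta'$ is $O(y^{\alpha+1})$. For $\eta\in L^2$ we may therefore integrate by parts without boundary term. The result is $\int y^\alpha\ee^{-ky}Q\,\eta\,\dd y$ for a polynomial $Q$. It vanishes for all $\eta=\eta_m$, and these span $\ee^{-ky}\mathbb C[y]$, so $Q=0$.

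Thus the $e_{n,k}$ form a basis of $\ran\Pi_0$ in the mode. By \eqref{eq:e}, $\langle e_{m,k},\sigma e_{n,k}\rangle=c_n\delta_{mn}$, which gives the formula for $T_0$.

By scaling, $\|ye_{n,k}\|=C_n/|k|$. So $aE_n$ is Hilbert--Schmidt if $a$ vanishes on the shore. To finish (a) we may thus assume that $a$ has compact support. Then $[T_0,a]\equiv0$, and \eqref{eq:int} applies because $c_n$ is an isolated eigenvalue of $T_0$.

Finally, identify $e_{n,k}$ with $\ee^{\ii ks}$. By continuity of dilations, $\langle e_{n,k+j},\ee^{\ii js}e_{n,k}\rangle\to1$ as $|k|\to\infty$. Approximating $a|_{\partial M}$ by trigonometric polynomials, we see that $E_naE_n$ is a compact perturbation of the Toeplitz operator with that symbol on the modes $nk>0$. Claims (b) and (c) are the classical facts about such operators.
\end{proof}

\subsection{Reduction to the shoreline}

Fix a cutoff $\theta(y)$ supported in the collars and equal to one near the shore. The operator $\theta E_n\theta$ differs from $E_n$ by a Hilbert--Schmidt operator, and it acts on the second component of $\cH$. We denote it by $E_n$ as well.

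\begin{prop}\label{prop:symb}
In a basin, for every $\varphi\in C_c^\infty(\R\setminus\{0\})$,
\begin{equation}\label{eq:symb}
\varphi(H)\equiv\sum_{n\ne0}\varphi(c_nf)E_n .
\end{equation}
The sum has finitely many non-zero terms, and none if $\alpha=0$.
\end{prop}

\begin{proof}
Identify $w$ with $(0,w)$, and set
\[
T=\Pi f\sigma\Pi,\qquad Kw=(-D^{-1}f\sigma\Pi w,\ \Pi w).
\]
Then $K$ maps into the domain of $H$, $K\equiv\Pi$, and $HK=T\equiv KT$. By \eqref{eq:int}, $\varphi(H)\Pi\equiv\Pi\varphi(T)=\varphi(T)$. For $\psi=(\eta,w)$ in the domain of $H$ we have $\psi-\Pi w=(\eta,(D^{-1})^*D^*w)$. So $(1-\Pi)(H-\ii)^{-1}\equiv0$ on $\cH$ by Lemma~\ref{lem:emb}. It follows that $\varphi(H)\equiv\varphi(T)$.

Choose a real $\tilde f\in C_c^\infty(Z)$ equal to $f$ on $\supp\theta$, and put $\tilde T=\frac12(\tilde fT_0+T_0\tilde f)$. By Lemma~\ref{lem:loc}, $T(1-\theta^2)\equiv0$ and $T\theta\equiv\theta\tilde T$. Hence $\varphi(T)\equiv\theta\varphi(\tilde T)\theta$. If $\alpha=0$ then $\tilde T=0$ and we are done.

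Otherwise $\tilde TE_n\equiv E_nc_n\tilde f$ on $Z$, so $\varphi(\tilde T)E_n\equiv\varphi(c_n\tilde f)E_n$. For the remaining projection $E'=1-\sum_{|n|\le m}E_n$ we have $\varphi(\tilde T)E'\equiv E'\varphi(E'\tilde TE')$. This vanishes for large $m$, since $\|E'\tilde TE'\|\le c_m\|\tilde f\|_\infty$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}, eq.~\eqref{eq:ess}]
By \eqref{eq:symb} and Lemma~\ref{lem:model}, $\varphi(H)$ is compact exactly when all $\varphi(c_nf)$ vanish on the shore. This proves \eqref{eq:ess} away from zero. Next take an orthonormal sequence $w_j=h^{-1/2}(\nabla\xi_j)^\perp\in\ker D^*$, with the $\xi_j$ smooth and supported in a fixed interior disc. Then $HKw_j=Tw_j\to0$ by Lemma~\ref{lem:loc}, and $Kw_j-w_j\to0$. So $Kw_j$ is a singular Weyl sequence at zero.
\end{proof}

Away from resonant points the error in \eqref{eq:symb} improves to trace class.

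\begin{lem}\label{lem:tc}
(a) Let two seas, with Hamiltonians $H$ and $H'$, share an open set $O$. Let $\chi,\theta_0\in C_c^\infty(O)$, with $\theta_0=1$ near $\supp\chi$. Then $\varphi(H)\chi-\theta_0\varphi(H')\chi\in\fS_1$ for all $\varphi\in C_c^\infty(\R)$.

(b) In any sea, if the support of $\chi\in C_c^\infty(M)$ contains no point resonant for $\Delta$, then $\varphi(H)\chi\in\fS_1$ for all $\varphi\in C_c^\infty(\Delta)$.
\end{lem}

\begin{proof}
(a) Choose cutoffs $\theta_1,\dots,\theta_m$ equal to one on $\supp\chi$, with $\theta_l=1$ near $\supp\theta_{l+1}$. They preserve the domains, and
\[
C_l=[H,\theta_l]=-\ii\sqrt h\begin{pmatrix}0&\nabla\theta_l\,\cdot\\ \nabla\theta_l&0\end{pmatrix}.
\]
Let $R,R'$ be the resolvents at $z$. From $R\theta_0-\theta_0R'=-RC_0R'$ and $C_l\theta_{l+1}=0$ we obtain
\begin{equation}\label{eq:chain}
R\chi-\theta_0R'\chi=(-1)^{m+1}RC_0R'C_1R'\cdots C_mR'\chi .
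\end{equation}
The matrix $C_l$ is off-diagonal and compactly supported, and the first component of $R'$ maps into $\cV$. By Lemma~\ref{lem:emb}, $R'C_lR'$ has $\fS_r$-norm $O(|\operatorname{Im}z|^{-2})$ for bounded $z$. Use these blocks for odd $l$. For large $m$, \eqref{eq:chain} then has trace norm $O(|\operatorname{Im}z|^{-m-2})$, and the Helffer--Sj\"ostrand formula gives the claim.

(b) Every point of a sea has a neighbourhood that is also part of a basin. By (a) and a partition of unity we may assume that $M$ is a basin. Choose $\tilde\varphi,\tilde\chi$ satisfying the same hypotheses as $\varphi,\chi$ and equal to one near their supports. By \eqref{eq:symb}, $B=\tilde\varphi(H)\tilde\chi\in\fS_r$. By (a) with $H'=H$, we have $\varphi(H)\chi=B\varphi(H)\chi$ modulo $\fS_1$. Iterate at least $r$ times.
\end{proof}

Call a smooth function $p:M\to[0,1]$ with bounded gradient \emph{admissible} for $\Delta$ if $\varphi(H)1_{\{0<p<1\}}\in\fS_1$ for all $\varphi\in C_c^\infty(\Delta)$. Then \eqref{eq:I} defines a number $\cI(p)$. With $U=\ee^{-2\pi\ii g(H)}$ and $P=1_{\{p>1/2\}}$ one has
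\begin{equation}\label{eq:index}
\cI(p)=-\ind\big(PUP|_{\ran P}\big)=-\ind\big(1+p(U-1)\big).
\end{equation}
This is standard \cite{KRS,EG}, and App.~\ref{app:index} proves it under our hypotheses. By homotopy, $\cI(p)$ does not depend on $g$ as long as $g'\in C_c^\infty(\Delta)$.

\begin{lem}\label{lem:flux}
Let $p\in C_c^\infty(M;[0,1])$, and suppose that a neighbourhood of $\supp p$ is also part of a basin. If the closure of $\{0<p<1\}$ contains no point resonant for $\Delta$, then $p$ is admissible and
\begin{equation}\label{eq:flux}
\cI(p)=-\sum_{n\ne0}\sgn(n)\int_{\partial M}p\;\dd\big(g(c_nf)\big).
\end{equation}
\end{lem}

\begin{proof}
Admissibility is Lemma~\ref{lem:tc}(b). By Lemma~\ref{lem:tc}(a) and \eqref{eq:symb}, up to a compact operator,
\[
1+p(U-1)=1+\sum_n(v_n-1)E_n,\qquad v_n=1+p\,\big(\ee^{-2\pi\ii g(c_nf)}-1\big).
\]
At the cost of another compact error, the sum may be cut off on both sides to the part of the collars near $\supp p$. The index can therefore be computed on $Z$. On the shore $p\in\{0,1\}$ wherever the last bracket is non-zero. So $|v_n|=1$ there, and its winding number is $-\int p\,\dd(g(c_nf))$. Now use Lemma~\ref{lem:model}(c) and \eqref{eq:index}.
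\end{proof}

\subsection{The edge index}

\begin{proof}[Proof of Thm.~\ref{thm:edge}]
\emph{Step 1: the trace exists.} We claim that $\varphi(H)1_\Sigma\in\fS_1$ for $\varphi\in C_c^\infty(\Delta)$ and $\Sigma=\{|x|\le\delta\}\subset\cU$. Bounded parts of $\Sigma$ are covered by Lemma~\ref{lem:tc}(b).

For a large integer $j$, let $\chi_j$ be the indicator of $\Sigma\cap\{j\le y<j+1\}$. Apply \eqref{eq:chain} to $\chi_j$, with $H'$ the bulk Hamiltonian, for which $\varphi(H')=0$. The cutoffs can be supported in a disc of radius $\epsilon j/4$ around $(0,j)$, with gradients $O(1/j)$. Then $\|C_l\|=O(1/j)$. By the inequality $\|a(1-\nabla^2)^{-1/2}\|_{\fS_r}\le C\|a\|_{L^r(\R^2)}$ \cite[Thm.~4.1]{Sim}, the $\fS_r$-bound on $R'C_lR'$ is uniform in $j$. For large $m$ we get $\|\varphi(H)\chi_j\|_{\fS_1}=O(j^{-2})$, which is summable.

So $p$ is admissible. By \eqref{eq:index}, $\cI$ depends neither on $g$ nor on $p$.

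\emph{Step 2: only the data on $\cU$ matter.} We cut and paste as in \cite{Hig}. Suppose first that two seas share $\cU$ and their right parts. Let $\tilde p$ be a function of the same kind as $p$, with $\tilde pp=p$. It acts between the two Hilbert spaces, and $H\tilde p-\tilde pH'$ is a bounded multiplication operator supported in $\Sigma$. Write $U-1=\varphi(H)$, and choose $\rho\in C_c^\infty(\Delta)$ with $\rho\varphi=\varphi$. Then
\[
U\tilde p-\tilde pU'=\rho(H)\big(\varphi(H)\tilde p-\tilde p\varphi(H')\big)+\big(\rho(H)\tilde p-\tilde p\rho(H')\big)\varphi(H')
\]
is trace class by \eqref{eq:duh} and Step 1. Hence $PUP$ and $PU'P$ have the same index. Since $\cI(1-p)=-\cI(p)$, the edge indices also agree for seas that share $\cU$ and their left parts. If two seas share only $\cU$, compare both with the sea made of the left part of one and the right part of the other.

\emph{Step 3: the shore term.} Let $h_*(y)$ be non-decreasing, smooth for $y>0$, equal to $y^\alpha$ near zero and to $1$ for $y\ge1$. The \emph{straight sea} is the Euclidean half-plane $y\ge0$ with depth $h_*$ and $f=f_\infty$. Denote its edge index by $\cI_*(\omega)$. Moving $\omega$ within $\Delta$ changes neither side of \eqref{eq:edge}, so we may shrink $\Delta$ and assume that $\overline\Delta$ contains no $c_nf_\infty$.

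Interpolate the metric, $h$ and $f$ with a cutoff in $x$. This gives a sea on the half-plane that agrees with the given one for small $|x|$, with the straight one for $|x|\ge1$, and with the bulk for $y>Y$. By Step 2, its indices across $x=0$ and $x=2$ are $\cI$ and $\cI_*$. Thus $\cI-\cI_*=\cI(q)$ for $q=p(x)-p(x-2)$.

Let $\theta(y)\in[0,1]$ be a compactly supported cutoff equal to one near zero. The argument of Step 1 shows that $q(1-\theta)(U-1)\in\fS_1$, so $\cI(q)=\cI(q\theta)$ by \eqref{eq:index}. At non-resonant points, $\sum_n\sgn(n)g(c_nf)=N(f,\omega)$. Hence \eqref{eq:flux} gives $\cI(q\theta)=N(f_0,\omega)-N(f_\infty,\omega)$, that is,
\begin{equation}\label{eq:const}
\cI-N(f_0,\omega)=\cI_*(\omega)-N(f_\infty,\omega).
\end{equation}
Apply this to a sea in which $f=0$ near $(0,0)$. There any $\Delta$ with closure in the gap is allowed, so the left side is independent of $\omega$. The right side is therefore a constant. As $N(f_\infty,\omega)=0$ for $\omega$ close to $f_\infty$, it remains to show that $\cI_*=1$ for such $\omega$.

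\emph{Step 4: the Kelvin wave.} Write $f=f_\infty$ and $h=h_*$. Fourier transformation in $x$ gives fibres $H(k)=H(0)+kv$, with $v$ bounded and $\ii[H,p]=p'v$. The components of $D$ become $D_\pm=\sqrt{h/2}\,(k\pm\partial_y)$, defined on $\cV_1=\{\eta\in L^2(\R_+):\sqrt h\,\eta'\in L^2\}$. For $0<\omega<f$, eliminating $w$ from $H(k)-\omega$ leads to the form
\begin{align*}
Q_{k,\omega}(\eta)&=\omega\|\eta\|^2+\frac{\|D_+\eta\|^2}{f-\omega}-\frac{\|D_-\eta\|^2}{f+\omega}\\
&=\omega\|\eta\|^2+\frac{\omega}{f^2-\omega^2}\int h\,(|\eta'|^2+k^2|\eta|^2)+\frac{fk}{f^2-\omega^2}\int h\,(|\eta|^2)' .
\end{align*}
The last integral is non-positive because $h$ is non-decreasing. It is bounded by $C\|\eta\|_{\cV_1}\|\eta\|_{L^2(0,2)}$ because $h=1$ for $y\ge1$. So $Q_{k,\omega}$ is a compact perturbation of a coercive form on $\cV_1$. Consequently $\omega\in\spec H(k)$ if and only if $Q_{k,\omega}$ has a kernel, and that kernel is isomorphic to the eigenspace.

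The form is strictly increasing in $\omega$, and coercive for $k\le0$. For large $k$ and all $\omega\in(0,f)$,
\[
Q_{k,\omega}(\ee^{-ky})\le\frac f{2k}-c\,k^{1-\alpha}<0 ,
\]
with $c>0$, because $\alpha<2$. Next let $k>0$ and $\eta(1/k)=0$. Then
\[
(D_+\eta+D_-\eta)(y)=2\int_{1/k}^yk\,\ee^{-k(y-t)}\sqrt{h(y)/h(t)}\;(D_+\eta)(t)\,\dd t .
\]
For $y<t<1/k$ the square root is at most one. For $1/k<t<y$ it is at most $Cy/t\le C(1+k(y-t))$. In both cases the kernel is bounded by $Ck\ee^{-k|y-t|/2}$, so $\|D_-\eta\|\le C\|D_+\eta\|$ with $C$ independent of $k$. Hence there is $\omega_0<f$ such that, for all $k$ and all $\omega\in(\omega_0,f)$, the form is positive definite on a subspace of codimension one.

For these $\omega$ there are thus three cases. Either $Q_{k,\omega}$ takes a negative value and has no kernel, or it is non-negative with a one-dimensional kernel, or it is coercive. The first and last conditions are open in $(k,\omega)$. By monotonicity there is a continuous function $\lambda:\R\to[\omega_0,f]$ such that the three cases occur for $\omega<\lambda(k)$, $\omega=\lambda(k)$ and $\omega>\lambda(k)$. It equals $\omega_0$ for $k\le0$ and $f$ for large $k$. The spectrum of $H(k)$ in $(\omega_0,f)$ consists at most of the simple eigenvalue $\lambda(k)$.

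Take $g'=\varphi^2$ with a real $\varphi\in C_c^\infty(\omega_0,f)$. Then $\sqrt{p'}\,\varphi(H)$ is Hilbert--Schmidt. Plancherel's theorem and first-order perturbation theory give
\[
\cI_*=\int\Tr\big(g'(H(k))\,v\big)\dd k=\int g'(\lambda(k))\lambda'(k)\,\dd k=1 .\qedhere
\]
\end{proof}

\subsection{Escape to infinite momentum}

For the rest of this section $M$ is a basin and $\alpha>0$. (For $\alpha=0$ the statement on the singular spectrum follows from \eqref{eq:ess}.) If $\omega\notin\cT$, the equation $c_nf(s)=\omega$ has finitely many solutions $(n_j,s_j)$. The points $s_j$ are distinct and $f'(s_j)\ne0$. So for a small interval $\Delta\ni\omega$, the resonant points form disjoint closed arcs $\gamma_j$. On $\gamma_j$ only the index $n_j$ is resonant, and
\[
\lambda_j=c_{n_j}f:\gamma_j\to\overline\Delta
\]
is a diffeomorphism. We call such a $\Delta$ a \emph{window}.

Our conjugate operators measure alongshore momentum. Let $b$ be real, smooth, supported in the collars, and independent of $y$ near the shore. Let
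\[
A_b=-\ii\big(b\,\partial_s+\tfrac12\partial_sb\big)
\]
act on each of $\ee^\mu\eta$, $w_s$, $w_y\in L^2(\dd s\,\dd y)$. It generates a unitary group $V_t=\ee^{\ii tA_b}$ on $\cH$. On these components $V_t$ is $\xi\mapsto(\det\dd\Phi_t)^{1/2}\xi\circ\Phi_t$, where $\Phi_t$ is the flow of $b\partial_s$.

\begin{lem}\label{lem:comm}
The map $t\mapsto V_t(H-\ii)^{-1}V_{-t}$ is smooth in norm. For a window $\Delta$ and a real $\varphi\in C_c^\infty(\Delta)$,
\begin{equation}\label{eq:comm}
\varphi(H)\,\ii[H,A_b]\,\varphi(H)\equiv-\sum_nc_n\,(b\,\partial_sf)\,\varphi(c_nf)^2E_n .
\end{equation}
\end{lem}

\begin{proof}
The flow preserves $y$, so $(h\circ\Phi_t)/h$ is smooth and positive up to the shore. By the chain rule, $V_tDV_{-t}=M_tDm_t$. Here $m_t$ is a smooth positive function, and $M_t$ is a smooth positive multiple of $(\dd\Phi_t^{\mathsf T})^{-1}$. With $X_t=\operatorname{diag}(m_t,M_t^{\mathsf T})$ we find
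\[
V_t(H-\ii)V_{-t}=X_t^*H_0X_t+(f\circ\Phi_t)\sigma-\ii=X_t^*(H_0+B_t)X_t ,
\]
where $B_t$ is bounded and smooth in $t$. Inverting proves smoothness. Differentiating the inverse at $t=0$ gives, as a form on the domain of $H$,
\[
\ii[H,A_b]=-(b\,\partial_sf)\sigma-\dot X^*H_0-H_0\dot X .
\]
We insert \eqref{eq:symb} on both sides. Terms containing $E_m$ and $E_n$ with $m\ne n$ drop out, because $\varphi(c_mf)\varphi(c_nf)=0$ on the shore. Since $E_n\sigma E_n\equiv c_nE_n$, the first term gives the right side of \eqref{eq:comm}.

Near the shore $\dd\Phi_t$ is diagonal. So $\dot M=a_0+a_1\tau$ there, where $a_0,a_1$ are smooth functions and $\tau=\operatorname{diag}(1,-1)$ exchanges $w_+$ and $w_-$. Using $H_0=H-f\sigma$, we obtain
\[
\varphi(H)\dot X^*H_0\varphi(H)\equiv\sum_nf\,\varphi(c_nf)^2\,\big(a_0\,E_n(c_n-\sigma)E_n+a_1\,E_n\tau(c_n-\sigma)E_n\big).
\]
On $Z$ we have $E_n(c_n-\sigma)E_n=0$. Also $E_n\tau E_n=E_n\tau\sigma E_n=0$, because the two components of \eqref{eq:e} are orthogonal in $L^2(\R_+)$. So this term and its adjoint lie in $\fS_r$.
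\end{proof}

We use Mourre's theorem in the following form, see \cite{Mou} and \cite[Ch.~7]{ABG}. Let $H$ and $A$ be self-adjoint, with $\spec H\ne\R$ and $t\mapsto\ee^{\ii tA}(H-\ii)^{-1}\ee^{-\ii tA}$ of class $C^2$ in norm. Suppose that $\varphi(H)\ii[H,A]\varphi(H)-\varphi(H)^2$ is compact for all real $\varphi\in C_c^\infty(\Delta)$. Then in $\Delta$ there is no singular continuous spectrum, and the eigenvalues have finite multiplicity and do not accumulate.

\begin{proof}[Proof of Thm.~\ref{thm:main}, singular spectrum]
By \eqref{eq:ess}, $\spec H\ne\R$. Given a window, choose $b=-1/\lambda_j'$ on each $\gamma_j$. By \eqref{eq:symb}, the right side of \eqref{eq:comm} is then $\varphi(H)^2$ modulo $\fS_r$. The windows cover $\R\setminus\cT$.
\end{proof}

\subsection{Counting the channels}

Let $\Delta$ be a window without eigenvalues. Its spectral subspace $\cH_\Delta$ is absolutely continuous, so $\psi_t=\ee^{-\ii tH}\psi$ tends weakly to zero for $\psi\in\cH_\Delta$. Choose $p_j\in C^\infty(M;[0,1])$ with disjoint supports and $p_j=1$ near $\gamma_j$. By Lemma~\ref{lem:tc}(b), for $\varphi\in C_c^\infty(\Delta)$,
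\begin{equation}\label{eq:three}
[H,p_j]\varphi(H),\qquad(p_j-p_j^2)\varphi(H),\qquad\Big(1-\sum_jp_j\Big)\varphi(H)
\end{equation}
are trace class. Pearson's theorem \cite[Thm.~XI.7]{RS} states that $\ee^{\ii tH}J\ee^{-\ii tH}$ has strong limits on $\cH_{\rm ac}$ if $J$ is bounded and $[H,J]\in\fS_1$. With $J=p_j\varphi(H)$ it shows that
\[
P_j^\pm=\operatorname*{s-lim}_{t\to\pm\infty}\ee^{\ii tH}p_j\ee^{-\ii tH}
\]
exists on $\cH_\Delta$. These operators commute with $H$. By \eqref{eq:three}, for each sign they are orthogonal projections adding up to one. The next lemma says that each arc either only absorbs or only emits.

\begin{lem}\label{lem:dir}
If $\gamma_j\subset\Gamma_\pm$, then $P_j^\mp=0$.
\end{lem}

\begin{proof}
It suffices to consider the dense set of vectors $\psi=\varphi(H)\xi$, with $\varphi\in C_c^\infty(\Delta)$ and $\xi$ smooth and compactly supported in the interior. Choose a real $\varphi_1\in C_c^\infty(\R)$ with $\varphi_1(\lambda)=\lambda$ on $\supp\varphi$, so that $\psi_t=\ee^{-\ii t\varphi_1(H)}\varphi(H)\xi$. By Lemma~\ref{lem:comm} and the Helffer--Sj\"ostrand formula, $\varphi(H)$ and $\varphi_1(H)$ have bounded commutators with every $A_b$. Therefore
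\begin{equation}\label{eq:growth}
\|A_b\psi_t\|\le C_b(1+|t|).
\end{equation}

Let $\beta$ be a function of the same kind as $b$, equal to $|\lambda_j'|^{-1/2}$ on $\gamma_j$ and zero near the other arcs. Take $b=\sgn(n_j)\beta^2$, so that
\[
A_b=\sgn(n_j)\,\beta(-\ii\partial_s)\beta .
\]
Let $\varsigma$ be the sign of $f'$ on $\gamma_j$. For this $b$, the right side of \eqref{eq:comm} is $-\varsigma\,\varphi(H)p_j\varphi(H)$ modulo $\fS_r$. We apply this with a function equal to one on the spectral support of $\psi$, and get
\[
\frac{\dd}{\dd t}\langle\psi_t,A_b\psi_t\rangle=-\varsigma\langle\psi_t,p_j\psi_t\rangle+o(1).
\]
Hence
\begin{equation}\label{eq:drift}
\langle\psi_t,A_b\psi_t\rangle=-\varsigma\,t\,\|P_j^\pm\psi\|^2+o(|t|),\qquad t\to\pm\infty .
\end{equation}

On the other hand, let $\Lambda$ project onto the Fourier modes with $n_jk<0$. Then $\Lambda E_{n_j}=0$, so $\Lambda\beta\varphi(H)$ is compact by \eqref{eq:symb} and Lemma~\ref{lem:model}(a). Thus $\Lambda\beta\psi_t\to0$. By \eqref{eq:growth} for $A_\beta$ we also have $\|\partial_s(\beta\psi_t)\|=O(|t|)$. The other modes contribute non-negatively to $A_b$, so
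\[
\langle\psi_t,A_b\psi_t\rangle\ge-\|\Lambda\beta\psi_t\|\,\|\partial_s(\beta\psi_t)\|=-o(|t|).
\]
Comparison with \eqref{eq:drift} gives $P_j^+\psi=0$ if $\varsigma=1$, and $P_j^-\psi=0$ if $\varsigma=-1$.
\end{proof}

\begin{lem}\label{lem:rank}
If $\gamma_j\subset\Gamma_\pm$, then the restriction of $H$ to $\ran P_j^\pm$ has multiplicity one almost everywhere in $\Delta$.
\end{lem}

\begin{proof}
Write $\cH_\Delta$ as a direct integral over $\Delta$ that diagonalizes $H$. Each $P_j^\pm$ decomposes into projections $P_j^\pm(\omega)$. Let $\varphi\in C_c^\infty(\Delta)$ be real with $\int\varphi^2=1$. The operator $B=\varphi(H)\,\ii[H,p_j]\,\varphi(H)$ is self-adjoint and trace class. So $B=\sum_l\nu_l|\xi_l\rangle\langle\xi_l|$, with $\xi_l\in\cH_\Delta$ orthonormal and $\sum|\nu_l|<\infty$. If $\|\psi(\omega)\|$ is bounded, Plancherel's theorem gives
\[
\langle\psi,\varphi(H)^2(P_j^+-P_j^-)\psi\rangle=\int_\R\langle\psi_t,B\psi_t\rangle\,\dd t=2\pi\int_\Delta\sum_l\nu_l\,|\langle\xi_l(\omega),\psi(\omega)\rangle|^2\,\dd\omega ,
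\]
with absolute convergence. Hence, almost everywhere,
\[
\varphi(\omega)^2\big(P_j^+(\omega)-P_j^-(\omega)\big)=2\pi\sum_l\nu_l\,|\xi_l(\omega)\rangle\langle\xi_l(\omega)| .
\]
Take the trace, integrate, and use Lemma~\ref{lem:dir}. By \eqref{eq:flux} with $g'=\varphi^2$,
\[
\pm\int_\Delta\varphi(\omega)^2\rk P_j^\pm(\omega)\,\dd\omega=2\pi\Tr B=\cI(p_j)=-\sgn(n_j)\sgn(\lambda_j')=\pm1 .
\]
Since $\varphi$ is arbitrary, the rank is one almost everywhere.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}, eqs.~\eqref{eq:W1} and \eqref{eq:W2}]
By the last two lemmas, $\cH_\Delta$ is the orthogonal sum of the spaces $\ran P_j^\pm$ with $\gamma_j\subset\Gamma_\pm$, and on each of them $H$ is equivalent to multiplication by $\omega$ on $L^2(\Delta)$. The substitution $\omega=\lambda_j(s)$ turns this into multiplication by $c_{n_j}f$ on $L^2(\gamma_j)$. We use this equivalence to define $W_\pm$ on $\ran P_j^\pm$, with values in the summand $n_j$.

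Let $a\in C^\infty(M)$ and $a_j=a\circ\lambda_j^{-1}$. By \eqref{eq:symb}, $(ap_j-p_ja_j(H))\varphi(H)$ is compact for all $\varphi\in C_c^\infty(\Delta)$. So $\ee^{\ii tH}a\ee^{-\ii tH}$ tends strongly on $\cH_\Delta$ to $\sum_ja_j(H)P_j^\pm$. This is \eqref{eq:W2}, and it extends to continuous $a$ by uniform approximation.

Finally, the complement of $\cT$ and of the eigenvalues is open and of full measure. Up to countably many points, it is a countable disjoint union of windows without eigenvalues, and $\cH_{\rm ac}$ is the sum of their spectral subspaces. On $\Gamma_\pm$ each $c_nf$ is a local diffeomorphism, so preimages of null sets are null. The sets $\{n_j\}\times\gamma_j$ with $\gamma_j\subset\Gamma_\pm$, taken over all these windows, therefore tile $(\mathbb Z\setminus\{0\})\times\Gamma_\pm$ up to a null set. Hence $W_\pm$ is unitary.
\end{proof}

\appendix

\section{The energy space at the shore}\label{app:sob}

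\begin{proof}[Proof of Lemma~\ref{lem:emb}]
By a partition of unity we may assume that $h=y^\alpha$ and that $\eta$ is supported in $(0,1)\times[0,1)$. Interior charts correspond to supports away from $y=0$. Let $\nu=(2-\alpha)/4$, and let $1/\delta$ be an integer. Writing $\eta=-\int_y^1\partial_y\eta$, we get from the Cauchy--Schwarz inequality
\[
\int_{y<\delta}|\eta|^2\le\|\eta\|_\cV^2\int_0^\delta\!\!\int_y^1t^{-\alpha}\,\dd t\,\dd y\le C\delta^{2\nu}\|\eta\|_\cV^2 .
\]
In $y>\delta$, replace $\eta$ by its means over squares of side $\delta$. The $L^2$-error is at most $C\delta^{1-\alpha/2}\|\eta\|_\cV$. So the embedding is within $C\delta^\nu$ of an operator of rank at most $\delta^{-2}$. Its $j$-th singular value is therefore $O(j^{-\nu/2})$, and any $r>2/\nu$ works.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:esa}]
By truncation, bounded functions are dense in $\cV$. For $\alpha\ge1$ the integral $\int_0^1y^{-\alpha}\dd y$ diverges. So there are cutoffs $0\le\chi_j\le1$ that vanish near the shore, with $\chi_j\to1$ in the interior and $\int h|\nabla\chi_j|^2\to0$. For bounded $\eta\in\cV$ we have $\chi_j\eta\to\eta$ in $\cV$. After mollification, interior test functions form a core for $D$.

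By definition of $\cV$, the adjoint of $-\ii\dv(\sqrt h\,\cdot)$ on interior test fields is $D$. Its closure is therefore $D^*$. This proves the claim for $H_0$, and $f\sigma$ is bounded.
\end{proof}

\section{The current as an index}\label{app:index}

We prove \eqref{eq:index}. Let $\Sigma=\{0<p<1\}$ and $J=\ii[H,p]$, so that $J=1_\Sigma J1_\Sigma$. For $\rho,\varphi\in C_c^\infty(\Delta)$, formula \eqref{eq:duh} shows that $\rho(H)\,\ii[\varphi(H),p]$ and $\ii[\varphi(H),p]\,\rho(H)$ are trace class. By cyclicity, both have trace $\Tr((\rho\varphi')(H)J)$.

Take $\varphi=\ee^{-2\pi\ii g}-1$ and $\rho=1$ near $\supp\varphi$. Then
\[
[U,p]=\rho(H)[\varphi(H),p]+[\rho(H),p]\varphi(H)\in\fS_1 .
\]
Multiply by $\ii U^*$ and take the trace. The second term contributes zero because $\rho'\varphi=0$, and the first gives $-2\pi\ii\Tr(g'(H)J)$. Hence
\[
\Tr(U^*pU-p)=2\pi\Tr\big(g'(H)J\big)=\cI(p).
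\]
The function $d=P-p$ vanishes outside $\Sigma$. So the two terms of $U^*dU-d=(U^*-1)dU+d(U-1)$ are trace class, and their traces cancel by cyclicity. Thus $U^*PU-P$ is trace class with trace $\cI(p)$. For a projection $P$ and a unitary $U$ with this property, the trace equals $-\ind(PUP|_{\ran P})$ \cite{ASS}. Finally, $1+p(U-1)$ differs from $PUP+1-P$ by a trace-class operator.

\end{document}
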